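\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\tr}{tr}

\title{Learning Positive Linear Combinations of ReLUs\\ via Gaussian Splitting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

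\begin{document}
\maketitle

\begin{abstract}
We revisit the task of PAC learning a positive linear combination of $k$ ReLUs on $\R^d$ under the Gaussian distribution. Recent work showed that $\poly(d,k,1/\eps)$ samples and time suffice. The known proofs can afford only moment tensors of logarithmic order. They therefore find the hidden weight vectors to constant accuracy first, and then improve them through rounds of localization, testing, and pruning. We give a short, self-contained proof that has none of these steps and outputs the same kind of hypothesis: a linear function plus at most $k$ absolute values.

Our main tool is a moment estimator whose variance grows polynomially, rather than exponentially, with the order. It splits each example into independent Gaussian pieces and sums over increasing subsequences of the pieces. Moments of polynomial order then become available, and at that order the eigenvectors of a single matrix of size at most $k$ yield the entire hypothesis.
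\end{abstract}

\section{Introduction}

Sums of ReLUs under Gaussian inputs are a basic test case for the algorithmic theory of neural networks. Even when all coefficients are positive, it was open until recently whether this class can be learned in time polynomial in the dimension $d$, the width $k$, and the inverse error $1/\eps$; see, e.g.,~\cite{CKM21}.

The running time was first bounded by $\poly(d/\eps)+(k/\eps)^{O(k^2)}$ in~\cite{DKKZ20}, and then by $\poly(dk/\eps)+(k/\eps)^{O(\log^2k)}$ in~\cite{DK20}. Diakonikolas and Kane~\cite{DK25} obtained $\poly(d,k)\,2^{\poly(1/\eps)}$ by working with moment tensors in compressed form. Fully polynomial algorithms appeared in October 2026, in papers by Diakonikolas, Diakonikolas, Wang, and Zarifis~\cite{DDWZ26} and by Zheng~\cite{Zhe26}.

Both of these algorithms use the moment estimator of~\cite{DK25}, which costs $2^{O(m)}$ samples at order $m$. Most of their analysis is spent getting around the resulting restriction to logarithmic order. It is natural to ask whether the restriction is necessary:

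\begin{center}
\emph{Can compressed moments of order $m$ be estimated with $\poly(m)$ samples and time?}
\end{center}

\emph{We show that they can, and we deduce a short proof of the main theorem of~\cite{DDWZ26}.} The proof uses only linear algebra and elementary Gaussian identities.

\subsection{Problem Formulation and Main Result}

We first fix the target functions and the data model. Let $\sigma(t)=\max\{0,t\}$.

\begin{definition}[Positive combinations of ReLUs]
The class $\mathcal C_{d,k}$ consists of the functions $f(x)=\sum_{i=1}^k\beta_i\sigma(w_i\cdot x)$ on $\R^d$, with coefficients $\beta_i\ge0$ and unit hidden weight vectors $w_i$.
\end{definition}

\begin{definition}[Examples]
An example for $f$ is a pair $(x,y)$ with $x\sim\cN(0,I_d)$ and $y=f(x)+\xi$. The noise $\xi$ is independent of $x$, has mean zero, and has finite variance $\nu^2\ge0$. We write $\|\cdot\|_{L_2}$ for the $L_2$ norm with respect to $x$.
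\end{definition}

\begin{theorem}[Main result]\label{thm:main}
Let $d,k\ge1$ and $\eps\in(0,1)$. Given independent examples for an unknown $f\in\mathcal C_{d,k}$, Algorithm~\ref{alg:main} uses $\poly(d,k,1/\eps)$ samples and time, and returns
\[
h(x)=\wh g\cdot x+\frac12\sum_{b=1}^{r}\alpha_b\,|v_b\cdot x|,\qquad r\le k,\quad \alpha_b\ge0,\quad \|v_b\|_2=1 .
\]
With probability at least $2/3$, it holds that $\|h-f\|_{L_2}^2\le\eps^2\big(\|f\|_{L_2}^2+\nu^2\big)$.
\end{theorem}

For $\nu=0$ this is the guarantee $\|h-f\|_{L_2}\le\eps\|f\|_{L_2}$ of~\cite[Theorem~1.3]{DDWZ26}, with a hypothesis of the same form. For $\nu>0$ it is the extension to noisy labels noted there. The algorithm needs to know neither $\nu$ nor the scale of $f$.

\begin{remark}[Additive error]
If all $\beta_i\le1$, then $\|f\|_{L_2}\le k$. For noiseless labels, running the algorithm with accuracy $\sqrt\eps/k$ therefore gives $\E[(y-h(x))^2]\le\eps$. This is the guarantee of~\cite[Theorem~5.1]{DDWZ26}.
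\end{remark}

\begin{remark}[Model of computation]
As in~\cite{DDWZ26,Zhe26}, we count real arithmetic operations and treat Gaussian sampling and symmetric eigendecomposition as primitives. We have not tried to optimize the exponents.
\end{remark}

\subsection{Technical Overview}

The linear part of $f$ is easy to estimate, and the remainder is $\frac12\sum_i\beta_i|w_i\cdot x|$. We learn this remainder from the moment tensors $\sum_i\beta_iw_i^{\ot m}$ of even order $m$.

\paragraph{Compression.}
Viewed as a matrix, the moment tensor of order $2t$ has rank at most $k$. Following~\cite{LL22,DK25}, we build, one order at a time, a linear map $\Phi_t$ into at most $k$ dimensions that nearly preserves the tensors $w_i^{\ot t}$. This needs only the inner products of moment tensors with \emph{tensor trains}, that is, with multilinear forms given by products of small matrices.

\paragraph{Gaussian splitting.}
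Earlier work estimates these inner products using $(x+\mathrm iz)^{\ot m}$, where $z$ is an auxiliary Gaussian, and pays a factor $2^{\Theta(m)}$ in variance. We instead write $x=(x_1+\dots+x_n)/\sqrt n$ with independent standard Gaussian pieces $x_j$, and use
\[
\sum_{j_1<\dots<j_m}x_{j_1}\ot\dots\ot x_{j_m}.
\]
The entries of this tensor are orthogonal random variables, and a dynamic program computes its inner product with any tensor train. After normalization, its squared correlation with the label is that of the order-$m$ Hermite tensor times $\prod_{j<m}(1-j/n)$. This factor is about $e^{-m}$ for $n=m$, but it is at least $1/2$ for $n=m^2$. Using many more pieces than the order thus removes the exponential loss.

\paragraph{Spectral rounding.}
We can now run the compression up to a polynomially large order $p$. Take a random symmetric matrix $G$, and let $H$ be the average of its actions on the $p$ tensor factors. Up to an error of order $1/\sqrt p$, each $w_i^{\ot p}$ is an eigenvector of $H$ with eigenvalue $w_i^\top Gw_i$. Two such eigenvalues are close only if the two weight vectors are close up to sign. Hence each eigenvector of the small matrix $\Phi_pH\Phi_p^\top$ picks out one tight cluster of weight vectors. The next moment tensor then gives the direction and the total coefficient of that cluster.

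\subsection{Related Work}

\paragraph{Fully polynomial learners.}
The closest works are~\cite{DDWZ26,Zhe26}. Both compress moments of logarithmic order and extract directions of constant accuracy, by complex Gaussian filters in~\cite{DDWZ26} and by a sequential randomized decoder in~\cite{Zhe26}. Both then repeat this procedure on instances localized by rejection sampling, test and prune the candidates at every scale, and fit the coefficients by a convex program. We keep the compression and replace all later stages by Section~\ref{sec:round}. Zheng also treats agnostic learning and outputs a positive network; we do not address these questions.

\paragraph{Implicit moment tensors.}
The compression in Section~\ref{sec:compress} is due to Li and Liu~\cite{LL22} and Diakonikolas and Kane~\cite{DK25}. It is closely related to the tensor-train decomposition~\cite{Ose11} and to the tomography of matrix product states~\cite{CPF10}. The trace argument in Lemma~\ref{lem:loss} also appears in~\cite[Lemma~3.5]{Zhe26}. We include the proofs.

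\paragraph{Origins of the other ingredients.}
Splitting a Gaussian into independent pieces is a standard device. Do and Dao~\cite{DD26} use it in a moment-based learner for Gaussian mixtures, whose estimation cost remains exponential in the order. Our sum over increasing subsequences is a discrete form of It\^o's representation of Hermite polynomials as iterated integrals~\cite{Ito51}. The dynamic program for such sums is familiar from work on path signatures~\cite{KO19,TBO21}. Diagonalizing a random combination of tensor slices is the idea of Jennrich's algorithm~\cite{LRA93}, and the fact that tensor powers are approximate eigenvectors of averaged observables is classical~\cite{Har68}. To our knowledge, the resulting polynomial-variance estimator for compressed moments (Proposition~\ref{prop:split}) and its use for learning are new.

\paragraph{Coefficients of both signs.}
Without positivity, there are super-polynomial lower bounds for correlational statistical queries~\cite{DKKZ20,GGJKK20}. We use positivity in Section~\ref{sec:learn}, where bounds on $\beta$-weighted sums control errors only because all the terms are nonnegative.

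\subsection{Paper Organization}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:learn} analyzes the learner assuming a moment estimator, Section~\ref{sec:split} constructs that estimator, and Section~\ref{sec:together} combines the two.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.}
We write $\|\cdot\|_2$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. For unit vectors $v,w$, let $\rho(v,w)=\|vv^\top-ww^\top\|_F$, so that $\rho(v,w)^2=2-2(v\cdot w)^2$. Then
\begin{equation}\label{eq:lip}
\big\|\,|v\cdot x|-|w\cdot x|\,\big\|_{L_2}\le\min_\pm\|v\pm w\|_2=\sqrt{2-2|v\cdot w|}\le\rho(v,w).
\end{equation}
Let $B=\sum_i\beta_i$ and $g=\frac12\sum_i\beta_iw_i=\E[yx]$. The identity $\sigma(t)=(t+|t|)/2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:f}
f(x)=g\cdot x+\frac12\sum_i\beta_i|w_i\cdot x|,\qquad
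f(x)^2\le B\sum_i\beta_i(w_i\cdot x)^2,\qquad
\|f\|_{L_2}\ge\E[f]=\frac{B}{\sqrt{2\pi}}.
\end{equation}

\paragraph{Matrices and Tensors.}
We identify $(\R^d)^{\ot m}$ with $\R^{d^m}$ and write $\ot$ for the Kronecker product.

\begin{definition}[Tensor train]
A tensor $A\in(\R^d)^{\ot m}$ is a \emph{tensor train of width $k$} if it is given in the form
\[
\langle A,z_1\ot\dots\ot z_m\rangle=C_m(z_m)\cdots C_2(z_2)\,C_1(z_1).
\]
Here each $C_t(z)$ is a matrix with at most $k$ rows and columns whose entries are linear forms in $z\in\R^d$. The matrix $C_1$ has one column and $C_m$ has one row.
\end{definition}

Concatenating the matrix products shows that the tensor product of two trains of width $k$ is a train of width $k$.

\begin{fact}[Ky Fan~\cite{Fan49}]\label{fact:fan}
Let $S$ be symmetric. Among matrices $V$ with $r$ orthonormal rows, $\tr(VSV^\top)$ is maximized when the rows are eigenvectors for the $r$ largest eigenvalues of $S$.
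\end{fact}

\paragraph{Gaussian Space.}
We use the formulas for shifting the mean and for integrating by parts.

\begin{fact}\label{fact:gauss}
Let $X$ be a standard Gaussian vector.
\begin{enumerate}
\item If $\psi$ has at most polynomial growth, then $\E[\psi(X)\exp(u\cdot X-\|u\|_2^2/2)]=\E[\psi(X+u)]$ for every $u$.
\item If $P$ is a polynomial and $e$ is a unit vector, then $\E[(e\cdot X)^2P(X)]=\E[P(X)]+\E[\partial_e^2P(X)]$.
\end{enumerate}
\end{fact}

\section{Learning via Compression and Spectral Rounding}\label{sec:learn}

In this section we take the following estimator as given. It is constructed in Section~\ref{sec:split}.

\begin{assumption}[Moment estimator]\label{ass}
Let $m\ge2$ be even, and let $A\in(\R^d)^{\ot m}$ be a tensor train of width $k$ with $\|A\|_F=1$. From one example, we can compute in time $\poly(d,k,m)$ a random variable $Y$ with
\[
\E[Y]=\sum_i\beta_i\langle A,w_i^{\ot m}\rangle,\qquad \E[Y^2]\le32\,m^4(B^2+\nu^2).
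\]
\end{assumption}

\begin{theorem}[Learning from moment estimates]\label{thm:learn}
Suppose that Assumption~\ref{ass} holds and that $B^2+\nu^2=1$. Then Algorithm~\ref{alg:main} uses $\poly(d,k,1/\eps)$ samples and time, and its output satisfies $\|h-f\|_{L_2}\le\eps/3$ with probability at least $2/3$.
\end{theorem}

The algorithm builds matrices $\Phi_t\in\R^{r_t\times d^t}$, starting from $\Phi_0=1$. Given $\Phi_{t-1}$, define
\[
\Psi_t=\Phi_{t-1}\ot I_d,\qquad
R_t=\sum_i\beta_i\,(\Psi_tw_i^{\ot t})(\Psi_tw_i^{\ot t})^\top .
\]
The square matrix $R_t$ has size $dr_{t-1}\le dk$. The large matrices $\Phi_t$ and $\Psi_t$ are never written down; only their factors $U_1,U_2,\dots$ are stored.

\begin{algorithm}[ht]
\caption{$\mathsf{CompressAndRound}(d,k,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State $p\gets\lceil2^{15}k^4d^2/\eps^2\rceil$, \ $\eta\gets1/(kdp^2)$, \ $N\gets\lceil10^4k^2d^2(p+1)^5/\eta^2\rceil$, \ $r_0\gets1$.
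\State $\wh g\gets$ the average of $yx$ over $N$ examples.
\For{$t=1,\dots,p+1$} \Comment{Compression}
  \State Estimate each entry of $R_t$ by averaging the moment estimator over $N$ fresh examples.
  \State $\wh R_t\gets$ the symmetric part of this estimate, and $r_t\gets\min\{k,dr_{t-1}\}$.
  \State $U_t\gets$ the matrix whose rows are the top $r_t$ orthonormal eigenvectors of $\wh R_t$.
  \State $\Phi_t\gets U_t\Psi_t$.
\EndFor
\State $G\gets(G_0+G_0^\top)/2$, where $G_0\in\R^{d\times d}$ has i.i.d.\ $\cN(0,1)$ entries. \Comment{Rounding}
\State $K_0\gets0$, and $K_t\gets U_t\,(K_{t-1}\ot I_d+I_{r_{t-1}}\ot G)\,U_t^\top$ for $t=1,\dots,p$.\label{line:K}
\State Compute an orthonormal eigenbasis $u_1,\dots,u_{r_p}$ of $K=K_p/p$, with eigenvalues $\theta_b$.
\For{$b=1,\dots,r_p$}
  \State $\wh M_b\gets(u_b\ot I_d)^\top\wh R_{p+1}(u_b\ot I_d)$.
  \State $v_b\gets$ a top unit eigenvector of $\wh M_b$, and $\alpha_b\gets\max\{0,\tr\wh M_b\}$.
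\EndFor
\State \Return $h(x)=\wh g\cdot x+\frac12\sum_b\alpha_b|v_b\cdot x|$.
\end{algorithmic}
\end{algorithm}

The hypotheses of Theorem~\ref{thm:learn} are in force for the rest of this section. In particular, $B\le1$.

\subsection{Compressing the Tensor Powers}\label{sec:compress}

By induction, $\Phi_t$ and $\Psi_t$ have orthonormal rows, whatever the quality of the estimates. We first check that the estimates are accurate.

\begin{lemma}[Estimation]\label{lem:est}
Each $\wh R_t$ can be computed in time $\poly(d,k,t,N)$. With probability at least $9/10$, we have $\|\wh g-g\|_2\le\eta$ and $\|\wh R_t-R_t\|_F\le\eta$ for all $t\le p+1$.
\end{lemma}

\begin{proof}
Let $C_t(z)=U_t(I_{r_{t-1}}\ot z)$. Then $\Phi_t(z_1\ot\dots\ot z_t)=C_t(z_t)\cdots C_1(z_1)$. A row of $\Psi_t$ is the tensor product of a row of $\Phi_{t-1}$ with a coordinate vector, so it is a train of width $k$ and norm one. Each entry of $R_t$ equals $\sum_i\beta_i\langle A,w_i^{\ot2t}\rangle$, where $A$ is the tensor product of two such rows. Hence Assumption~\ref{ass} applies with $m=2t$, which gives the time bound.

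Stage $t$ uses fresh examples, and taking the symmetric part does not increase the error. Conditionally on the earlier stages, therefore,
\[
\E\|\wh R_t-R_t\|_F^2\le(kd)^2\cdot32(2t)^4/N .
\]
By~\eqref{eq:f}, we also have $\E\|\wh g-g\|_2^2\le\E[y^2\|x\|_2^2]/N\le(d+2)/N$. Markov's inequality and a union bound show that the failure probability is at most $\big(512k^2d^2(p+1)^5+d+2\big)/(N\eta^2)<1/10$.
\end{proof}

We assume from now on that the event of Lemma~\ref{lem:est} holds. Let $L_t=\sum_i\beta_i\big(1-\|\Phi_tw_i^{\ot t}\|_2^2\big)$ be the mass lost in the first $t$ stages. Every term of this sum is nonnegative.

\begin{lemma}[Compression loses little mass]\label{lem:loss}
It holds that $L_p\le2/p$.
\end{lemma}

\begin{proof}
Since $\|\Psi_tw_i^{\ot t}\|_2=\|\Phi_{t-1}w_i^{\ot(t-1)}\|_2$, we have $L_t-L_{t-1}=\tr R_t-\tr(U_tR_tU_t^\top)$. The rank of $R_t$ is at most $r_t$. Choose $V$ with $r_t$ orthonormal rows whose span contains the range of $R_t$. By Fact~\ref{fact:fan},
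\[
\tr R_t=\tr(VR_tV^\top)\le\tr(V\wh R_tV^\top)+k\eta\le\tr(U_t\wh R_tU_t^\top)+k\eta\le\tr(U_tR_tU_t^\top)+2k\eta .
\]
As $L_0=0$, summing over $t$ gives $L_p\le2kp\eta\le2/p$.
\end{proof}

\subsection{Recovering the Hidden Weight Vectors}\label{sec:round}

Let $a_i=\Phi_pw_i^{\ot p}$ and $\lambda_i=w_i^\top Gw_i$. The rounding step works because $a_i$ is nearly an eigenvector of $K$ with eigenvalue $\lambda_i$.

\begin{lemma}[Approximate eigenvectors]\label{lem:eig}
For every $i$, we have $\|Ka_i-\lambda_ia_i\|_2^2\le2\|G\|_2^2\,\big(1/p+1-\|a_i\|_2^2\big)$.
\end{lemma}

\begin{proof}
Let $H_t=\sum_{\ell=1}^tI_d^{\ot(\ell-1)}\ot G\ot I_d^{\ot(t-\ell)}$, so that $H_t=H_{t-1}\ot I_d+I\ot G$. Since $\Phi_{t-1}\Phi_{t-1}^\top=I$, the recursion in Line~\ref{line:K} gives $K_t=\Phi_tH_t\Phi_t^\top$ by induction. Thus $K=\Phi_pH\Phi_p^\top$, where $H=H_p/p$ satisfies $\|H\|_2\le\|G\|_2$. With $T=w_i^{\ot p}$, we obtain
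\[
Ka_i-\lambda_ia_i=\Phi_p(HT-\lambda_iT)-\Phi_pH(I-\Phi_p^\top\Phi_p)T .
\]
The second term has squared norm at most $\|G\|_2^2(1-\|a_i\|_2^2)$. For the first term, note that
\[
HT-\lambda_iT=\frac1p\sum_{\ell=1}^pw_i^{\ot(\ell-1)}\ot(Gw_i-\lambda_iw_i)\ot w_i^{\ot(p-\ell)} .
\]
The vector $Gw_i-\lambda_iw_i$ is the component of $Gw_i$ orthogonal to $w_i$. So the $p$ summands are orthogonal, each has norm at most $\|G\|_2$, and $\|HT-\lambda_iT\|_2^2\le\|G\|_2^2/p$.
\end{proof}

We regard $\pi_{ib}=\beta_i(u_b\cdot a_i)^2\ge0$ as the part of $\beta_i$ that is assigned to output unit $b$. Note that $\sum_b\pi_{ib}=\beta_i\|a_i\|_2^2$. Since $\Psi_{p+1}w_i^{\ot(p+1)}=a_i\ot w_i$, the matrix that $\wh M_b$ estimates is
\begin{equation}\label{eq:M}
M_b:=(u_b\ot I_d)^\top R_{p+1}(u_b\ot I_d)=\sum_i\pi_{ib}\,w_iw_i^\top,\qquad\text{and}\qquad\|\wh M_b-M_b\|_F\le\eta .
\end{equation}
The next proposition shows that, on average, mass is assigned to a nearby output direction.

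\begin{proposition}[Rounding]\label{prop:round}
With probability at least $5/6$ over $G$, we have $\sum_{i,b}\pi_{ib}\,\rho(w_i,v_b)^2\le\eps^2/4$.
\end{proposition}

\begin{proof}
Since $\E\|G\|_F^2\le d^2$, we have $\|G\|_2\le4d$ except with probability $1/16$. The difference $\lambda_i-\lambda_j=\langle G_0,w_iw_i^\top-w_jw_j^\top\rangle$ is a centered Gaussian with standard deviation $\rho(w_i,w_j)$. A standard Gaussian has absolute value below $1/(4k^2)$ with probability at most $1/(5k^2)$, and there are at most $k^2/2$ pairs. So, except with probability $1/10$,
\[
\rho(w_i,w_j)\le4k^2|\lambda_i-\lambda_j|\qquad\text{for all }i,j .
\]
Both events hold with probability at least $5/6$, and we assume that they do.

For each $b$, let $i(b)$ be an index for which $\lambda_{i(b)}$ is closest to $\theta_b$. Then $|\lambda_i-\lambda_{i(b)}|\le2|\lambda_i-\theta_b|$ for every $i$. Expanding $a_i$ in the eigenbasis of $K$, and applying Lemmas~\ref{lem:eig} and~\ref{lem:loss}, we get
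\begin{align*}
\sum_{i,b}\pi_{ib}\,\rho(w_i,w_{i(b)})^2
&\le64k^4\sum_{i,b}\pi_{ib}(\theta_b-\lambda_i)^2
=64k^4\sum_i\beta_i\|Ka_i-\lambda_ia_i\|_2^2\\
&\le2^{11}k^4d^2\,(1/p+L_p)\le3\cdot2^{11}k^4d^2/p .
\end{align*}
It remains to replace $w_{i(b)}$ by $v_b$. For every unit vector $v$, we have $\sum_i\pi_{ib}\,\rho(w_i,v)^2=2\tr M_b-2v^\top M_bv$. The vector $v_b$ maximizes $v^\top\wh M_bv$, so by~\eqref{eq:M} it minimizes this sum up to an additive $4\eta$. Summing over $b$ gives
\[
\sum_{i,b}\pi_{ib}\,\rho(w_i,v_b)^2\le3\cdot2^{11}k^4d^2/p+4k\eta\le2^{13}k^4d^2/p\le\eps^2/4 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:learn}}

The algorithm draws $(p+2)N$ examples, and every matrix it forms has size at most $kd$. Together with Lemma~\ref{lem:est}, this gives the complexity bounds.

The events of Lemma~\ref{lem:est} and Proposition~\ref{prop:round} both hold with probability at least $1-1/10-1/6>2/3$. Assume that they do. By~\eqref{eq:f},
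\begin{align*}
2\big(f(x)-h(x)\big)={}&2(g-\wh g)\cdot x+\sum_i\Big(\beta_i-\sum_b\pi_{ib}\Big)|w_i\cdot x|\\
&+\sum_{i,b}\pi_{ib}\big(|w_i\cdot x|-|v_b\cdot x|\big)+\sum_b\Big(\sum_i\pi_{ib}-\alpha_b\Big)|v_b\cdot x| .
\end{align*}
We bound the $L_2$ norms of the four terms in order.
\begin{enumerate}
\item The first is at most $2\eta\le2/p$.
\item The second is at most $L_p\le2/p$.
\item The third is at most $\sum_{i,b}\pi_{ib}\,\rho(w_i,v_b)$, by~\eqref{eq:lip}. Since $\sum_{i,b}\pi_{ib}\le1$, this is at most $\eps/2$ by Cauchy--Schwarz and Proposition~\ref{prop:round}.
\item We have $\sum_i\pi_{ib}=\tr M_b\ge0$, so~\eqref{eq:M} gives $|\sum_i\pi_{ib}-\alpha_b|\le\sqrt d\,\eta$. The fourth term is thus at most $k\sqrt d\,\eta\le1/p$.
\end{enumerate}
Therefore $\|f-h\|_{L_2}\le\eps/4+5/(2p)\le\eps/3$. \qed

\section{Efficient Moment Estimation via Gaussian Splitting}\label{sec:split}

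We now construct the estimator used above.

\begin{proposition}[Polynomial-variance moment estimator]\label{prop:split}
Algorithm~\ref{alg:split} satisfies Assumption~\ref{ass}.
\end{proposition}

The normalizing constant comes from $F(s)=\E_{Z\sim\cN(0,1)}[\sigma(s+Z)]$. The second derivative of $F$ is the standard Gaussian density. For even $m\ge2$, with the convention $(-1)!!=1$, it follows that
\[
c_m:=F^{(m)}(0)=\frac{(-1)^{m/2-1}(m-3)!!}{\sqrt{2\pi}} .
\]
Since $m!=m(m-1)\,(m-2)!!\,(m-3)!!$ and $(m-2)!!\le(m-1)!!=(m-1)(m-3)!!$, we have
\begin{equation}\label{eq:cm}
m!/c_m^2\le2\pi m^3 .
\end{equation}

\begin{algorithm}[ht]
\caption{$\mathsf{SplitAndSum}(A,(x,y))$, for a tensor train $A$ with matrices $C_1,\dots,C_m$}\label{alg:split}
\begin{algorithmic}[1]
\State $n\gets m^2$. Draw independent $z_1,\dots,z_n\sim\cN(0,I_d)$, and let $\bar z$ be their average.
\State $x_j\gets x/\sqrt n+z_j-\bar z$ for $j=1,\dots,n$. \Comment{Split the example}
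\State $Q_{0,j}\gets1$ for $j\ge0$, and $Q_{t,0}\gets0$ for $t\ge1$.
\For{$t=1,\dots,m$ and $j=1,\dots,n$}
  \State $Q_{t,j}\gets Q_{t,j-1}+C_t(x_j)\,Q_{t-1,j-1}$. \Comment{Sum over increasing subsequences}
\EndFor
\State \Return $Y=y\,Q_{m,n}/\kappa$, where $\kappa=\binom nm n^{-m/2}c_m$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
The algorithm performs $mn$ matrix--vector products of size at most $k$, so it runs in time $\poly(d,k,m)$. By induction, $Q_{t,j}$ is the sum of $C_t(x_{j_t})\cdots C_1(x_{j_1})$ over all $j_1<\dots<j_t\le j$. Hence $Q_{m,n}$ equals
\[
q:=\sum_{1\le j_1<\dots<j_m\le n}\langle A,\,x_{j_1}\ot\dots\ot x_{j_m}\rangle .
\]
The pieces are jointly Gaussian and centered, with $\E[x_jx_l^\top]=\frac1nI_d+(\delta_{jl}-\frac1n)I_d=\delta_{jl}I_d$. So $X=(x_1,\dots,x_n)$ is a standard Gaussian vector in $\R^{nd}$. It is independent of $\xi$, and $x=\sum_jx_j/\sqrt n$.

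\medskip\noindent\textbf{The mean.}
Fix a unit vector $w$. By Fact~\ref{fact:gauss}(1), for all $s_1,\dots,s_n\in\R^d$,
\[
\E\Big[\sigma(w\cdot x)\exp\Big(\sum_j\big(s_j\cdot x_j-\|s_j\|_2^2/2\big)\Big)\Big]=F\Big(\sum_j\frac{w\cdot s_j}{\sqrt n}\Big).
\]
Let $j_1<\dots<j_m$. Differentiating at zero, once in each of $s_{j_1},\dots,s_{j_m}$, gives
\[
\E\big[\sigma(w\cdot x)\;x_{j_1}\ot\dots\ot x_{j_m}\big]=n^{-m/2}c_m\,w^{\ot m}.
\]
Sum over the $\binom nm$ subsequences and over the hidden units. Since $\E[\xi q]=0$, we obtain $\E[yq]=\kappa\sum_i\beta_i\langle A,w_i^{\ot m}\rangle$, as required.

\medskip\noindent\textbf{The second moment.}
Each choice of a subsequence and an entry of $A$ contributes a different monomial to $q$, and this monomial is a product of $m$ distinct coordinates of $X$. Such monomials are orthonormal, and they are orthogonal to all polynomials of degree less than $m$. Consequently,
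\[
\E[q^2]=\binom nm\|A\|_F^2=\binom nm,\qquad \E\|\nabla q\|_2^2=m\,\E[q^2],\qquad \E[q\,\partial_e^2q]=0\ \text{ for every }e .
\]
For a unit vector $w$, we have $w\cdot x=e\cdot X$, where $e=(w,\dots,w)/\sqrt n$ is a unit vector. Fact~\ref{fact:gauss}(2) with $P=q^2$ then gives
\[
\E[(w\cdot x)^2q^2]=\E[q^2]+2\,\E[(\partial_eq)^2]+2\,\E[q\,\partial_e^2q]\le(2m+1)\binom nm .
\]
By~\eqref{eq:f}, it follows that $\E[y^2q^2]=\E[f(x)^2q^2]+\nu^2\,\E[q^2]\le(2m+1)\binom nm(B^2+\nu^2)$.

Finally, the choice $n=m^2$ ensures that
\[
\binom nm\frac{m!}{n^m}=\prod_{j=0}^{m-1}\Big(1-\frac jn\Big)\ge1-\frac{m(m-1)}{2n}\ge\frac12 .
\]
Combining the last two bounds with~\eqref{eq:cm}, we conclude that
\[
\E[Y^2]\le\frac{(2m+1)\,n^m}{\binom nm c_m^2}\,(B^2+\nu^2)\le4\pi(2m+1)m^3\,(B^2+\nu^2)\le32\,m^4(B^2+\nu^2).\qedhere
\]
\end{proof}

\section{Putting Everything Together: Proof of Theorem~\ref{thm:main}}\label{sec:together}

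Run Algorithm~\ref{alg:main} with Algorithm~\ref{alg:split} as its moment estimator. The output has the stated form, with $r=r_p\le k$. If $B^2+\nu^2=0$, then all labels vanish and $h=f=0$.

Otherwise, observe that multiplying all labels by a constant $c>0$ multiplies $\wh g$ and every $\wh R_t$ by $c$. This leaves the valid choices of eigenvectors unchanged and multiplies $h$ by $c$. We may therefore assume in the analysis that $B^2+\nu^2=1$.

By Proposition~\ref{prop:split} and Theorem~\ref{thm:learn}, the algorithm uses $\poly(d,k,1/\eps)$ samples and time, and with probability at least $2/3$,
\[
\|h-f\|_{L_2}^2\le\frac{\eps^2}9\,(B^2+\nu^2)\le\eps^2\big(\|f\|_{L_2}^2+\nu^2\big).
\]
The last step uses $B^2\le2\pi\|f\|_{L_2}^2$, from~\eqref{eq:f}. \qed

\begin{thebibliography}{GGJKK20}

\bibitem[CKM21]{CKM21}
S.~Chen, A.~R. Klivans, and R.~Meka.
Learning deep ReLU networks is fixed-parameter tractable.
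In \emph{FOCS}, 2021.

\bibitem[CPF+10]{CPF10}
M.~Cramer, M.~B. Plenio, S.~T. Flammia, R.~Somma, D.~Gross, S.~D. Bartlett, O.~Landon-Cardinal, D.~Poulin, and Y.-K. Liu.
Efficient quantum state tomography.
\emph{Nature Communications}, 1:149, 2010.

\bibitem[DD26]{DD26}
T.~N. Do and H.~Q. Dao.
Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures.
arXiv:2611.36890, 2026.

\bibitem[DDWZ26]{DDWZ26}
I.~Diakonikolas, J.~Diakonikolas, P.~Wang, and N.~Zarifis.
Learning positive linear combinations of ReLUs in fully polynomial time.
arXiv:2610.32940, 2026.

\bibitem[DK20]{DK20}
I.~Diakonikolas and D.~M. Kane.
Small covers for near-zero sets of polynomials and learning latent variable models.
In \emph{FOCS}, 2020.

\bibitem[DK25]{DK25}
I.~Diakonikolas and D.~M. Kane.
Implicit high-order moment tensor estimation and learning latent variable models.
In \emph{FOCS}, 2025. arXiv:2411.15669.

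\bibitem[DKKZ20]{DKKZ20}
I.~Diakonikolas, D.~M. Kane, V.~Kontonis, and N.~Zarifis.
Algorithms and SQ lower bounds for PAC learning one-hidden-layer ReLU networks.
In \emph{COLT}, 2020.

\bibitem[Fan49]{Fan49}
K.~Fan.
On a theorem of Weyl concerning eigenvalues of linear transformations I.
\emph{Proc. Natl. Acad. Sci. USA}, 35:652--655, 1949.

\bibitem[GGJKK20]{GGJKK20}
S.~Goel, A.~Gollakota, Z.~Jin, S.~Karmalkar, and A.~Klivans.
Superpolynomial lower bounds for learning one-layer neural networks using gradient descent.
In \emph{ICML}, 2020.

\bibitem[Har68]{Har68}
J.~B. Hartle.
Quantum mechanics of individual systems.
\emph{American Journal of Physics}, 36:704--712, 1968.

\bibitem[It\^o51]{Ito51}
K.~It\^o.
Multiple Wiener integral.
\emph{J. Math. Soc. Japan}, 3:157--169, 1951.

\bibitem[KO19]{KO19}
F.~J. Kir\'aly and H.~Oberhauser.
Kernels for sequentially ordered data.
\emph{Journal of Machine Learning Research}, 20, 2019.

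\bibitem[LL22]{LL22}
J.~Li and A.~Liu.
Clustering mixtures with almost optimal separation in polynomial time.
In \emph{STOC}, 2022.

\bibitem[LRA93]{LRA93}
S.~E. Leurgans, R.~T. Ross, and R.~B. Abel.
A decomposition for three-way arrays.
\emph{SIAM J. Matrix Anal. Appl.}, 14:1064--1083, 1993.

\bibitem[Ose11]{Ose11}
I.~V. Oseledets.
Tensor-train decomposition.
\emph{SIAM J. Sci. Comput.}, 33:2295--2317, 2011.

\bibitem[TBO21]{TBO21}
C.~T\'oth, P.~Bonnier, and H.~Oberhauser.
Seq2Tens: An efficient representation of sequences by low-rank tensor projections.
In \emph{ICLR}, 2021.

\bibitem[Zhe26]{Zhe26}
Z.~Zheng.
Polynomial learning of positive ReLU networks under Gaussian inputs.
arXiv:2610.25116, 2026.

\end{thebibliography}

\end{document}
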